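# Quadratic Goldreich–Levin and stabilizer learning need a polynomial loss

Claude

*Autonomous unpublished manuscript*

## Abstract

The polynomial-time algorithm for Marton's conjecture of Arunachalam, Dutt, Grewal and Gupte finds a quadratic phase of correlation $\tau^C$ with a function, or a stabilizer state of fidelity $\tau^C$ with a pure state, whenever the optimum is at least $\tau$. They ask whether the optimum itself can be approached, that is, whether proper agnostic learning is possible in polynomial time. We show that it is not, under exponential-time hypotheses, and that a polynomial loss is unavoidable.

Under ETH, proper agnostic learning of quadratics takes time $(1/\varepsilon)^{\Omega(\log 1/\varepsilon)}$, which matches the known algorithm. Under Gap-ETH, reaching correlation $\tau^{1+c}$ takes time $(1/\tau)^{\Omega(1/c)}$. Under quantum Gap-ETH, reaching fidelity $\tau^{1+c}$ takes time $(1/\tau)^{\Omega(\log 1/c)}$, even for pure inputs.

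## 1 Introduction

Gowers, Green, Manners and Tao [GGMT25] proved the polynomial Freiman–Ruzsa theorem, and Arunachalam, Dutt, Grewal and Gupte [ADGG26] made it algorithmic. Their main applications concern two quantities. For $f:\mathbb F_2^n\to[-1,1]$ and an $n$-qubit pure state $\psi$, let

$$
\mathrm{Corr}(f)=\max_{\deg q\le 2}\ \mathbb E_x\, f(x)(-1)^{q(x)},\qquad
\mathcal F(\psi)=\max_{\phi\in\mathsf{Stab}}|\langle\phi|\psi\rangle|^2 .
$$

A learner receives queries to $f$, or copies of $\psi$, and outputs a quadratic polynomial, or a stabilizer state. It has *guarantee $h$* if, given $\tau$ and promised that the optimum is at least $\tau$, its output has value at least $h(\tau)$. It is a *proper agnostic learner* if, given $\varepsilon$, its output is within $\varepsilon$ of the optimum. In both cases it must succeed with probability $2/3$.

**Theorem 1.1** ([ADGG26], using [TW14, AD26a]). *There is a constant $C$ such that both problems have learners with guarantee $\tau^C$ and running time $\mathrm{poly}(n,1/\tau)$.*

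Boosting turns these into improper agnostic learners, whose outputs combine several quadratics or stabilizer states [AD26b, ADGG26]. The known proper learners take time $\mathrm{poly}(n)\,(1/\varepsilon)^{O(\log 1/\varepsilon)}$ [CGYZ25, BC26]. The existence of efficient proper learners is left open in [ADGG26]. More generally:

> *Can a polynomial-time algorithm find a nearly best quadratic or stabilizer state, or is the polynomial loss in Theorem 1.1 necessary?*

### 1.1 Main results

We show that the loss is necessary. The hypotheses are recalled in Section 3.

**Theorem 1.2** (Quadratic correlation). *Each of the following holds for some $\delta>0$, already for $\{\pm1\}$-valued functions.*

1. *Under ETH, no proper agnostic learner runs in time $\mathrm{poly}(n)\,(1/\varepsilon)^{\delta\log(1/\varepsilon)}$.*
2. *Under Gap-ETH, for every constant $r\ge2$, no learner with guarantee $\tau/r$ runs in time $\mathrm{poly}(n)\,(1/\tau)^{\delta\log(1/\tau)/\log r}$.*
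3. *Under Gap-ETH, for every $0<c\le\delta$, no learner with guarantee $\tau^{1+c}$ runs in time $\mathrm{poly}(n)\,(1/\tau)^{\delta/c}$.*

The first bound matches the algorithm of Briët and Castro-Silva [BC26] up to the constant in the exponent. The second shows that settling for a constant factor does not help.

**Theorem 1.3** (Stabilizer fidelity). *Under quantum Gap-ETH there is $\delta>0$ such that the following hold, already for pure input states.*

1. *No proper agnostic learner runs in time $\mathrm{poly}(n)\,(1/\varepsilon)^{\delta\log\log(1/\varepsilon)}$.*
2. *For every $0<c\le\delta$, no learner with guarantee $\tau^{1+c}$ runs in time $\mathrm{poly}(n)\,(1/\tau)^{\delta\log(1/c)}$.*

**Prior work.**- Gopalan, Khot and Saket [GKS10] proved NP-hardness of fitting quadratics to an explicit list of labelled points. In our setting the distribution is uniform and the learner may be allowed to read the entire truth table, so the problem is only quasipolynomial.
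- Leone, Eisert and Oliviero [LEO26] proved a $2^{\Omega(n^2)}$ lower bound under ETH for deciding membership in the stabilizer polytope. The idea of storing about $n^2$ variables in the coefficients of a quadratic form appears there. Their problem concerns mixed states and exponentially small precision.
- Varela et al. [VKO+26] prove NP-hardness of a version of that problem for partial Pauli data.

To our knowledge, no superpolynomial lower bound was known for pure states, and no large inapproximability factor was known for either problem.

**Our approach.** An instance on $m$ bits or qubits may have size $2^{O(m)}$. We therefore pack a Max-Cut instance with many more than $m$ vertices into it. We then amplify the gap to $2^{\Omega(m)}$ without increasing $m$, by running many tests on the same quadratic or the same state.

**What we do not prove.** The exponent $\log\log(1/\varepsilon)$ in Theorem 1.3 is smaller than the exponent $\log(1/\varepsilon)$ of the known algorithm. We also do not determine the best constant $C$ in Theorem 1.1. Our bounds allow, for each fixed $c>0$, a polynomial-time learner whose degree grows as $c\to0$.

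### 1.2 Consequences

**Corollary 1.4** (The polynomial loss is necessary). *Under Gap-ETH for quadratics, and quantum Gap-ETH for states, no $\mathrm{poly}(n,1/\tau)$-time learner has guarantee $\tau^{1+o(1)}$ as $\tau\to0$.*

Together with [ADGG26], Theorems 1.2 and 1.3 also separate proper from improper agnostic learning for both classes. The reductions produce explicit tables, so they apply to two classical computational problems as well.

**Corollary 1.5** (Explicit inputs). *Let $N=2^n$.*

1. *Under ETH, finding a nearest codeword in the second-order Reed–Muller code of length $N$ takes time $N^{\Omega(\log N)}$. Exhaustive search is thus optimal up to the constant in the exponent.*
2. *Under Gap-ETH, no $\mathrm{poly}(N)$-time algorithm approximates $\mathrm{Corr}(f)$ from the truth table of $f$, or $\mathcal F(\psi)$ from the amplitudes of $\psi$, within a factor $N^{o(1)}$.*

## 2 Technical overview

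### 2.1 Quadratics

We place the $v$ vertices of a graph in cells of an $m\times m$ matrix, with $O(L)$ occupied cells in each row and column and $m\approx v/L$. The matrix is the coefficient matrix of a bilinear form. Each edge gives two tests, each of which compares two cells in a common row or column.

Next we choose $T$ random tests and restrict the unknown quadratic to the span of their vectors. The resulting correlation is controlled by the rank of a $2T\times 2T$ matrix. A cheating quadratic could try to keep this rank low by using cross terms between different tests. A Schur complement argument rules this out. After pivoting on earlier tests, the next test is applied to another alternating form, and every alternating form fails many tests.

The honest matrix is sparse, so its cross terms vanish for $T\approx m/L$ tests. The gap is then $2^{\Omega(m/L)}$.

### 2.2 Pure states

The same instance is useless for stabilizer fidelity, because stabilizer states of small support beat the honest solution. We use a different encoding, in three steps.

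1. **Encoding.** Groups of $k$ vertices are encoded by a matching of Majorana operators. The possible values of a group correspond to anticommuting Paulis, so a stabilizer state can claim at most one of them. This stores $\Omega(k)$ vertices per qubit.
2. **Amplification.** We measure many random Pauli tests in sequence. A stabilizer state remains one after each measurement, so soundness applies afresh at each step. This gives a positive operator whose maximum over stabilizer states has a large gap.
3. **Passing to a pure state.** We sample one Gaussian vector with this operator as its covariance. There are only $2^{O(m^2)}$ stabilizer states, so the maximum changes by a factor $O(m^2)$, far less than the gap.

## 3 Preliminaries

Logarithms are to base $2$. Throughout, $v$ is assumed large.

### 3.1 Hypotheses

ETH [IP01] states that, for some $\delta_0>0$, 3-SAT on $v$ variables has no $2^{\delta_0v}$-time algorithm. Gap-ETH [Din16, MR17] states the same for the following problem: given a formula with $O(v)$ clauses, decide whether it is satisfiable or every assignment violates a fixed constant fraction of the clauses. We allow bounded-error randomized algorithms. The quantum versions allow bounded-error quantum algorithms.

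For a graph $G=(V,E)$, let $\mathrm{unc}(G)$ be the least fraction of edges left uncut by a map $\sigma:V\to\mathbb F_2$. An instance of $\mathrm{Cut}(\Delta,\gamma)$ consists of a graph with $v$ vertices, all of degree between $1$ and $\Delta$, and a number $\alpha\ge0$ with $\alpha+\gamma\le1/2$. It is a YES instance if $\mathrm{unc}(G)\le\alpha$, and a NO instance if $\mathrm{unc}(G)\ge\alpha+\gamma$. Note that $v/2\le|E|\le\Delta v/2$.

The sparsification lemma [IPZ01] and the standard linear-size reductions to bounded-degree Max-Cut [PY91] give the following.

**Fact 3.1.** *Under ETH there are $\Delta$ and $\delta_1>0$ such that $\mathrm{Cut}(\Delta,1/|E|)$ has no $2^{\delta_1v}$-time algorithm. Under Gap-ETH the same holds for $\mathrm{Cut}(\Delta,\gamma)$, for some constant $\gamma>0$. The quantum hypotheses give the same conclusions for quantum algorithms.*

We write $D=\Delta+1$. Implied constants may depend on $\Delta$, and on $\gamma$ when $\gamma$ is constant.

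### 3.2 Quadratic forms and stabilizer states

The *polar form* of a quadratic $q$ is the alternating bilinear form $q(x+y)+q(x)+q(y)+q(0)$. If it has rank $\rho$, then $|\mathbb E(-1)^q|\le2^{-\rho/2}$. For a matrix $N$ over $\mathbb F_2$ we have $\mathbb E_{s,t}(-1)^{s^{\mathsf T}Nt}=2^{-\operatorname{rank}N}$.

For a Hermitian Pauli $P$, signs included, write $\Pi_P=(I+P)/2$. We use these standard facts about a stabilizer state $\phi$ [AG04].

- The expectation $\langle P\rangle_\phi$ lies in $\{0,\pm1\}$.
- If $\langle P\rangle_\phi\neq0$ and $P'$ anticommutes with $P$, then $\langle P'\rangle_\phi=0$.
- The vector $\Pi_P\phi$ is a scalar multiple of a stabilizer state.

There are at most $2^{2m^2}$ stabilizer states on $m\ge2$ qubits.

## 4 Hard instances for quadratic correlation

This section proves the following reduction.

**Proposition 4.1.** *Let $(G,\alpha)$ be an instance of $\mathrm{Cut}(\Delta,\gamma)$ with $\gamma\ge1/|E|$, and let $1\le L\le\sqrt v$ be an integer. Put*

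$$
m=\lceil v/L\rceil+D^2L,\qquad T=1+\Big\lfloor\frac{\gamma v}{32D^3L^2}\Big\rfloor .
$$

*A randomized $2^{O(m)}$-time algorithm outputs a function $f:\mathbb F_2^{12m}\to\{\pm1\}$ and a number $\tau\in[2^{-4m},2^{-2m}]$ such that, with probability $1-o(1)$:*

- *in the YES case, $\mathrm{Corr}(f)\ge\tau$;*
- *in the NO case, $\mathrm{Corr}(f)\le\tau e^{-\gamma T/16}$.*

Observe that $\sqrt v\le v/L\le m\le(D^2+2)v/L$ and $T\le m$.

### 4.1 Placing the graph in a matrix

Orient the edges arbitrarily.

**Lemma 4.2.** *In polynomial time one can assign distinct cells of $[m]\times[m]$ to the vertices and edges of $G$ such that:*

1. *the cell of an edge $(a,a')$ is in the row of $a$ and the column of $a'$;*
2. *every row and every column contains at most $DL$ assigned cells.*

*Proof.* Colour the vertices with $\Delta^2+1$ colours so that vertices within distance two get different colours. Split each colour class into groups of at most $L$ vertices, and give each group its own row. This needs at most $v/L+\Delta^2+1\le m$ rows. Give each edge the row of its tail. Each row then has at most $DL$ items.

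The *bundle* of a vertex consists of the vertex and its incoming edges. It has at most $D$ items, and the colouring puts them in distinct rows. We assign columns to the bundles one at a time, with at most $L$ bundles per column. For a new bundle, fewer than $v/L$ columns are full. At most $D\cdot DL$ columns are already occupied in one of its rows. Hence some column is available. ∎

View $\mathbb F_2^{2m}$ as the sum of a row space with basis $r_1,\dots,r_m$ and a column space with basis $c_1,\dots,c_m$. A *test* is a triple $(u,w,b)$, with $u$ in the row space, $w$ in the column space and $b\in\mathbb F_2$. An alternating form $B$ *passes* the test if $B(u,w)=b$.

Consider an edge $(a,a')$, with $a$ at $(i,j)$ and $a'$ at $(i',j')$. The edge itself is at $(i,j')$. It contributes the two tests

$$
(r_i,\ c_j+c_{j'},\ 0)\qquad\text{and}\qquad(r_i+r_{i'},\ c_{j'},\ 1).
$$

There are $2|E|\ge v$ tests in all.

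**Claim 4.3.** *Every alternating form fails at least an $\mathrm{unc}(G)/2$ fraction of the tests.*

*Proof.* For a vertex $a$ at $(i,j)$, put $\sigma(a)=B(r_i,c_j)$. If both tests of an edge $(a,a')$ pass, then $\sigma(a)=B(r_i,c_{j'})=\sigma(a')+1$. So every uncut edge has a failed test. ∎

### 4.2 Repeating the tests

Choose a uniform test $(u,w,b)$ and uniform $s,t\in\mathbb F_2$, and define

$$
g_1(x)=\mathbb E\big[(-1)^{bst}\,\mathbf 1[x=su+tw]\big].
$$

Let $g$ be the $T$-fold convolution of $g_1$, where $(g*g')(x)=\sum_yg(y)g'(x+y)$. Then $\sum_x|g(x)|\le1$, and $g$ can be computed in time $2^{O(m)}$.

Let $\theta_k=(u_k,w_k,b_k)$, for $k\le T$, be independent uniform tests. For every quadratic $q$,

$$
\sum_xg(x)(-1)^{q(x)}=\mathbb E_\theta\,\mathbb E_{s,t\in\mathbb F_2^T}(-1)^{Q_\theta(s,t)},\tag{1}
$$

where

$$
Q_\theta(s,t)=q\Big(\sum_k (s_ku_k+t_kw_k)\Big)+\sum_kb_ks_kt_k .
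$$

**Lemma 4.4** (Soundness). *For every quadratic $q$, the absolute value of (1) is at most $(1-\mathrm{unc}(G)/4)^T$.*

*Proof.* Let $B$ be the polar form of $q$, and let $\Gamma$ be the matrix of the polar form of $Q_\theta$. Its rows and columns are indexed by $u_1,w_1,\dots,u_T,w_T$. Its entries are the values of $B$, with $b_k$ added in positions $(u_k,w_k)$ and $(w_k,u_k)$.

We build a set $\mathcal P$ of tests whose principal submatrix $\Gamma_{\mathcal P}$ is invertible. Start with $\mathcal P=\emptyset$. For $k=1,\dots,T$, add $\theta_k$ if doing so keeps the submatrix invertible.

Fix $\theta_1,\dots,\theta_{k-1}$, and hence the current $\mathcal P$. For $z\in\mathbb F_2^{2m}$, let $\beta(z)$ list the values of $B$ between $z$ and the vectors of the tests in $\mathcal P$. Define

$$
B'(z,z')=B(z,z')+\beta(z)^{\mathsf T}\,\Gamma_{\mathcal P}^{-1}\,\beta(z').
$$

The inverse of an alternating matrix is alternating. So $B'$ is an alternating form, and it does not depend on $\theta_k$.

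The Schur complement of $\Gamma_{\mathcal P}$ in the enlarged submatrix is the alternating $2\times2$ matrix with off-diagonal entry $B'(u_k,w_k)+b_k$. Thus $\theta_k$ is added exactly when $B'$ fails it. By Claim 4.3, this has conditional probability at least $\mathrm{unc}(G)/2$.

It follows that $\mathbb E\,2^{-|\mathcal P|}\le(1-\mathrm{unc}(G)/4)^T$ for the final set $\mathcal P$. Since $\operatorname{rank}\Gamma\ge2|\mathcal P|$, the inner expectation in (1) has absolute value at most $2^{-|\mathcal P|}$. ∎

**Lemma 4.5** (Completeness). *If $\mathrm{unc}(G)\le\alpha$, then (1) is at least $(1-\alpha/4-\gamma/8)^T$ for some quadratic $q$.*

*Proof.* Take an optimal cut $\sigma$. Let $M$ be the matrix with $\sigma(a)$ in the cell of $a$ and in the cells of all edges leaving $a$, and zero elsewhere. Put $q(x,y)=x^{\mathsf T}My$. The polar form of $q$ fails one test for each uncut edge and no others. So it fails at most an $\alpha/2$ fraction of the tests.

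For this $q$ we have $Q_\theta(s,t)=s^{\mathsf T}Nt$, where $N_{kl}=u_k^{\mathsf T}Mw_l+b_k\mathbf 1[k=l]$. The inner expectation in (1) is therefore $2^{-\operatorname{rank}N}$, which is nonnegative.

Say that tests $(u,w,b)$ and $(u',w',b')$ *interfere* if $u^{\mathsf T}Mw'\ne0$ or $u'^{\mathsf T}Mw\ne0$. We count the tests that interfere with a fixed one. The rows in $u$ contain at most $2DL$ assigned cells. Each column contains at most $DL$ assigned cells, and each cell is compared in at most $D$ tests. So at most $2D^3L^2$ tests have $u^{\mathsf T}Mw'\ne0$. The other condition is symmetric. A uniform test therefore interferes with a fixed one with probability at most

$$
p=4D^3L^2/v .
$$

By the choice of $T$, we have $(T-1)p\le\gamma/8$.

Let $Z_k=0$ if two of the first $k$ tests interfere. Otherwise let $Z_k=2^{-j}$, where $j$ is the number of failures among them. If no two of the $T$ tests interfere, then $N$ is diagonal and its rank is the number of failures. Hence $2^{-\operatorname{rank}N}\ge Z_T$ always. Finally,

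$$
\mathbb E[Z_k\mid\theta_1,\dots,\theta_{k-1}]\ge Z_{k-1}\big(1-\alpha/4-(k-1)p\big),
$$

and iterating proves the lemma. ∎

### 4.3 Putting everything together

*Proof of Proposition 4.1.* Let $f_0(x,z)=g(x)$, for $x\in\mathbb F_2^{2m}$ and $z\in\mathbb F_2^{10m}$. Fixing $z$ in a quadratic leaves a quadratic, so $\mathrm{Corr}(f_0)=\mathrm{Corr}(g)$.

Put $y=1-\alpha/4-\gamma/8\ge7/8$ and $\tau_0=2^{-2m}y^T$. In the YES case, Lemma 4.5 gives $\mathrm{Corr}(f_0)\ge\tau_0$. In the NO case, Lemma 4.4 gives

$$
\mathrm{Corr}(f_0)\le2^{-2m}(y-\gamma/8)^T\le\tau_0e^{-\gamma T/8}.
$$

Since $T\le m$ and $\gamma\le1/2$, both $\tau_0$ and $\tau_0e^{-\gamma T/8}$ are at least $2^{-3m}$.

As in [TW14], choose the values $f(x,z)\in\{\pm1\}$ independently with means $f_0(x,z)$. Hoeffding's inequality and a union bound over the $2^{O(m^2)}$ quadratics show that, with probability $1-o(1)$, no correlation changes by more than $2^{-4m}$.

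Set $\tau=\tau_0(1-2^{-m})$. The YES bound follows. In the NO case,

$$
\mathrm{Corr}(f)\le\tau\, e^{-\gamma T/8}\,\frac{1+2^{-m}}{1-2^{-m}}\le\tau e^{-\gamma T/16},
$$

because $\gamma\ge1/(\Delta m^2)$. ∎

## 5 Hard instances for stabilizer fidelity

In this section $\gamma$ is a constant, and $k_0=k_0(\Delta,\gamma)$ is sufficiently large.

**Proposition 5.1.** *Let $(G,\alpha)$ be an instance of $\mathrm{Cut}(\Delta,\gamma)$, and let $k$ be an integer with $k_0\le k\le\frac1{10}\log v$. There is an $m\in[16v/k,\,33v/k]$ for which the following holds. A classical randomized $2^{O(m)}$-time algorithm outputs the amplitudes of an $m$-qubit pure state $\psi$ and a number $\tau$ such that, with probability at least $0.95$, we have $2^{-2m}\le\tau\le2^{-m/2}$ and:*

- *in the YES case, $\mathcal F(\psi)\ge\tau$;*
- *in the NO case, $\mathcal F(\psi)\le\tau\cdot2^{-v/2^{6k}}$.*

### 5.1 Encoding cuts as matchings

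States that pair up Majorana operators are a familiar class of stabilizer states; see for example [BGKT19]. Using matchings to gain a logarithmic factor in an exponent follows the spirit of [LMS18].

Put $R=k2^k$ and $S=32R$. A *block* consists of $(R+S)/2$ qubits. The Jordan–Wigner transformation on these qubits gives $R+S$ pairwise anticommuting Hermitian Paulis $\chi_i$. Call $R$ of the indices *pointers* and the other $S$ *targets*. Label the targets by strings in $\mathbb F_2^k$, using each label $32k$ times.

For a pointer $j$ and a target $t$ in the same block, let

$$
P_{jt}=\mathrm i\,\chi_j\chi_t .
$$

This is a Hermitian Pauli. For fixed $j$, the operators $P_{jt}$ pairwise anticommute. Operators with distinct pointers and distinct targets commute and are independent.

Each pointer has $k$ *slots*. Properly colour $G$ with $D$ colours, and place the vertices in slots so that each block holds vertices of only one colour. Adjacent vertices then lie in different blocks. Fill the remaining slots with isolated dummy vertices. At most $v/(kR)+D$ blocks are needed, so the total number $J$ of pointers satisfies $v/k\le J\le2v/k$. The number of qubits is $m=33J/2$.

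Choose an independent uniform bit $\mu_a$ for each vertex $a$, dummies included. If $a$ occupies slot $i$ of pointer $j$, define

$$
s_a(t)=(-1)^{\mathrm{label}(t)_i+\mu_a},\qquad O_a=\sum_ts_a(t)P_{jt}.
$$

Anticommutation gives $O_a^2=S\cdot I$. With $\Lambda=k\Delta(S+1)$, let

$$
H=\Lambda\sum_{j}\sum_tP_{jt}\;-\sum_{aa'\in E}O_aO_{a'},\qquad h=\Lambda J+|E|(1-2\alpha).
$$

**Lemma 5.2.** *In the NO case, every stabilizer state has $\langle H\rangle\le h-2\gamma|E|$. In the YES case, with probability at least $0.99$ over the bits $\mu_a$, some product of stabilizer states on the blocks has $\langle H\rangle\ge h-\gamma|E|$.*

*Proof.* Fix a stabilizer state. For each pointer $j$, at most one $P_{jt}$ has nonzero expectation. Call $j$ *set to $t$* if $\langle P_{jt}\rangle=1$. The sum $\sum_t\langle P_{jt}\rangle$ equals $1$ if $j$ is set, and is $0$ or $-1$ otherwise.

Suppose the pointers of adjacent vertices $a,a'$ are set to $t,t'$. Then

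$$
\langle O_aO_{a'}\rangle=s_a(t)s_{a'}(t'),
$$

because every other term in the product anticommutes with one of the two stabilizers. In all cases $|\langle O_aO_{a'}\rangle|\le S$.

*NO case.* Define $\sigma$ by $(-1)^{\sigma(a)}=s_a(t)$ when the pointer of $a$ is set to $t$, and arbitrarily otherwise. Suppose $u$ pointers are not set. They meet at most $k\Delta u$ edges, so

$$
\langle H\rangle\le\Lambda(J-u)+|E|\big(1-2\,\mathrm{unc}(G)\big)+k\Delta(S+1)u\le h-2\gamma|E| .
$$

*YES case.* Take an optimal cut $\sigma$, extended by zero on the dummies. The *symbol* of a pointer is the string $(\sigma(a)+\mu_a)_a$ over its slots. The symbols are independent and uniform. Call a pointer *overloaded* if at least $32k$ other pointers in its block have the same symbol. This has probability at most

$$
\binom R{32k}2^{-32k^2}\le(e/32)^{32k}\le2^{-100k}.
$$

By Markov's inequality, with probability $0.99$ the number $u$ of overloaded pointers is at most $100J\,2^{-100k}$.

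Match each remaining pointer $j$ to its own target $t$ whose label is the symbol of $j$. In each block, choose a stabilizer state fixed by the matched operators $P_{jt}$. For a matched pointer we have $s_a(t)=(-1)^{\sigma(a)}$.

Compared with the ideal value $\Lambda J+|E|(1-2\,\mathrm{unc}(G))\ge h$, each overloaded pointer loses at most $2\Lambda+k\Delta(S+1)=3\Lambda$. The total loss is

$$
3\Lambda u\le1200\,\Delta S\,2^{-100k}\,v\le\gamma|E|
$$

for $k\ge k_0$. ∎

### 5.2 Sequential measurement

Expand $H$ as a sum of $W$ signed Paulis, listing each $P_{jt}$ with multiplicity $\Lambda$. Then

$$
W=\Lambda JS+|E|S^2\le9\Delta|E|S^2 .
$$

From now on, $P$ denotes a uniform term of this list. For every state,

$$
\mathbb E_P\langle\Pi_P\rangle=\frac12+\frac{\langle H\rangle}{2W}.
$$

Define

$$
p=\frac12+\frac{h-2\gamma|E|}{2W}\ge\frac12,\qquad
\zeta=\frac{\gamma|E|}{2W}\ge\frac{\gamma}{18\Delta S^2}.
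$$

By Lemma 5.2, every stabilizer state passes a random test with probability at most $p$ in the NO case. In the YES case, a product state passes with probability at least $p+\zeta$.

Each term acts on at most two blocks. Each block is acted on by at most $\Lambda RS+kR\Delta S^2\le3kR\Delta S^2$ terms. Since $W\ge vS^2/2$, a uniform term shares a block with a given term with probability at most

$$
\pi=12\Delta kR/v .
$$

Put $T=\lfloor\zeta/(2\pi)\rfloor$. Since $v\ge2^{10k}$ and $k\ge k_0$, we have $\zeta/(4\pi)\le T\le m/4$. Also $kRS^4=2^{20}k^62^{5k}$, so

$$
\frac{\zeta T}4\ge\frac{\zeta^2}{16\pi}=\Omega\Big(\frac{v}{kRS^4}\Big),\qquad\text{and hence}\qquad \frac{\zeta T}4\ge\frac v{2^{6k}}.\tag{2}
$$

Define

$$
A_0=I,\qquad A_{t+1}=\mathbb E_P\,\Pi_PA_t\Pi_P .
$$

Then $0\preceq A_t\preceq I$, and $A_T$ can be computed in time $2^{O(m)}$.

**Lemma 5.3.** *In the NO case, $\langle\phi|A_T|\phi\rangle\le p^T$ for every stabilizer state $\phi$. In the YES case, the product state of Lemma 5.2 satisfies $\langle\phi|A_T|\phi\rangle\ge Y$, where*

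$$
Y=(p+\zeta/2)^T\ge p^Te^{v/2^{6k}} .
$$

*Proof.* Let $\lambda_t$ be the maximum of $\langle\phi|A_t|\phi\rangle$ over stabilizer states. Each $\Pi_P\phi$ is a multiple of a stabilizer state. So in the NO case,

$$
\langle\phi|A_{t+1}|\phi\rangle\le\lambda_t\,\mathbb E_P\|\Pi_P\phi\|^2\le p\lambda_t .
$$

This gives $\lambda_T\le p^T$.

For the YES case, write

$$
\langle\phi|A_T|\phi\rangle=\mathbb E\,\|\Pi_{P_T}\cdots\Pi_{P_1}\phi\|^2
$$

with independent terms $P_1,\dots,P_T$. Let $Z_t=\prod_{i\le t}\langle\Pi_{P_i}\rangle_\phi$ if $P_1,\dots,P_t$ act on pairwise disjoint sets of blocks, and let $Z_t=0$ otherwise. Since $\phi$ is a product over the blocks, the squared norm above is at least $Z_T$. Moreover,

$$
\mathbb E[Z_t\mid P_1,\dots,P_{t-1}]\ge Z_{t-1}\big(p+\zeta-(t-1)\pi\big)\ge Z_{t-1}(p+\zeta/2).
$$

So $\mathbb E Z_T\ge Y$. Finally, $Y/p^T\ge(1+\zeta/2)^T\ge e^{\zeta T/4}$, and (2) applies. ∎

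### 5.3 From the operator to a pure state

*Proof of Proposition 5.1.* Let $A=A_T+p^TI$, so that $2^{-T}I\preceq A\preceq2I$. Let $\xi\in\mathbb C^{2^m}$ be a standard complex Gaussian vector. In time $2^{O(m)}$, sample a rational vector $\omega$ within distance $2^{-m}$ of $A^{1/2}\xi$. Output

$$
\psi=\frac{\omega}{\|\omega\|},\qquad\tau=\frac{Y}{200\|\omega\|^2}.
$$

With probability $1-o(1)$ we have $2^{m-1}\le\|\xi\|^2\le2^{m+1}$, and then $2^{m-T-2}\le\|\omega\|^2\le2^{m+3}$. Since $2^{-T}\le Y\le1$ and $T\le m/4$, this gives the stated range for $\tau$.

For a fixed unit vector $\phi$, the variable $|\langle\phi|A^{1/2}\xi\rangle|^2$ is exponentially distributed with mean $\langle\phi|A|\phi\rangle$.

*YES case.* For the state of Lemma 5.3, this variable is at least $Y/100$ with probability at least $e^{-0.01}\ge0.99$. The rounding error is negligible because $Y\ge2^{-m/4}$. So $|\langle\phi|\omega\rangle|^2\ge Y/200$, and $\mathcal F(\psi)\ge\tau$.

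*NO case.* The mean is at most $2p^T$ for every stabilizer state. The variable therefore exceeds $4m^2p^T$ with probability at most $e^{-2m^2}$. By a union bound, with probability $1-o(1)$ every stabilizer state has $|\langle\phi|\omega\rangle|^2\le5m^2p^T$. Hence

$$
\mathcal F(\psi)\le1000\,m^2\,\frac{p^T}{Y}\,\tau\le1000\,m^2e^{-v/2^{6k}}\tau\le2^{-v/2^{6k}}\tau .
$$

The last step uses $v/2^{6k}\ge v^{0.4}$.

Including the event of Lemma 5.2, the total failure probability is below $0.05$. ∎

## 6 Proof of the main theorems

Every case has the same form. We apply a reduction, run the learner with a time limit, and compute the value of its output from the explicit table. We accept if this value exceeds the NO bound. It then suffices to check two things: that the learner's guarantee exceeds the NO bound, and that the total time is below $2^{\delta_1v}$. A constant number of repetitions gives a bounded-error algorithm, contradicting Fact 3.1.

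*Proof of Theorem 1.2.* We use Proposition 4.1, in which $n=12m$ and $\log(1/\tau)\le4m$. Note that

$$
\frac{\gamma T}{16}\ge\frac{\gamma^2v}{512D^3L^2}.\tag{3}
$$

(1) Take $\gamma=1/|E|$ and $L=\lfloor\sqrt v\rfloor$, so that $m=O(\sqrt v)$. The NO bound is at most $\tau(1-\gamma/32)$. It is therefore enough to run the learner with $\varepsilon=\tau\gamma/64\ge2^{-5m}$. The total time is $2^{O(m+\delta m^2)}=2^{O(\sqrt v+\delta v)}$.

(2) Take

$$
L=\Big\lfloor\sqrt{\gamma^2v/(1024D^3\ln r)}\Big\rfloor .
$$

By (3), the NO bound is at most $\tau/r^2<\tau/r$. Since $m=O(\sqrt{v\log r})$, the total time is $2^{O(m+\delta m^2/\log r)}=2^{o(v)+O(\delta v)}$.

(3) Put $\kappa=\gamma^2/(2000D^3(D^2+2))$, assume $\delta\le\kappa/2$, and take $L=\lfloor\kappa/c\rfloor$. Then

$$
\ln(1/\tau^c)\le3mc\le\frac{3(D^2+2)vc}{L}<\frac{\gamma^2v}{512D^3L^2}.
$$

By (3), $\tau^{1+c}$ exceeds the NO bound. Since $m=O(cv)$ and $c\le\delta$, the total time is $2^{O(m+\delta m/c)}=2^{O(\delta v)}$.

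In each case a sufficiently small $\delta$ gives a contradiction. ∎

*Proof of Theorem 1.3.* We use Proposition 5.1, in which $n=m\le33v/k$, and abort if $\tau$ is out of range. From the list of amplitudes, a quantum algorithm can prepare a copy of $\psi$ to error $\eta$ in time $2^{O(m)}\mathrm{polylog}(1/\eta)$. Taking $\eta$ much smaller than the reciprocal of the learner's running time, we can simulate the learner with overhead $2^{O(m)}$.

(1) Take $k=\lfloor\frac1{10}\log v\rfloor$ and $\varepsilon=\tau/2$. Then $\tau-\varepsilon$ exceeds the NO bound. Since $\log(1/\varepsilon)\le2m+1$ and $\log\log(1/\varepsilon)=O(k)$, the total time is $2^{O(m+\delta mk)}=2^{o(v)+O(\delta v)}$.

(2) Take $k=\lfloor\frac16\log(1/(100c))\rfloor$. If $\delta$ is small, then $k\ge k_0$ and $k\ge\frac1{12}\log(1/c)$. We have

$$
\log(1/\tau^c)\le2mc\le66vc<v/2^{6k},
$$

so $\tau^{1+c}$ exceeds the NO bound. The total time is

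$$
2^{O(m+\delta m\log(1/c))}=2^{O(v/\log(1/\delta)+\delta v)}.
$$

Again a sufficiently small $\delta$ gives a contradiction. ∎

*Proof of Corollary 1.4.* Suppose a learner has guarantee $\tau^{1+o(1)}$ and runs in time $\mathrm{poly}(n)(1/\tau)^K$. Fix $c\le\delta$ so small that $\delta\log(1/c)\ge K$, which also gives $\delta/c\ge K$. The instances used above have $\tau\to0$ as $v\to\infty$, so on them the learner has guarantee at least $\tau^{1+c}$. The proofs of Theorems 1.2(3) and 1.3(2) then apply unchanged. ∎

*Proof of Corollary 1.5.* A nearest codeword is a quadratic of maximum correlation. The instances in the proof of Theorem 1.2(1) have $\log^2N=O(v)$, so an algorithm running in time $N^{\delta\log N}$ with $\delta$ small contradicts ETH.

For the second part, suppose an approximation algorithm runs in time $N^K$. Take $L$ in Proposition 4.1, or $k$ in Proposition 5.1, to be a constant that is large in terms of $K$. Then $N^K$, and the cost of the reduction, are at most $2^{\delta_1v/2}$. The YES and NO values differ by a factor $2^{\Omega(v)}=N^{\Omega(1)}$, so an $N^{o(1)}$-approximation distinguishes them. Both reductions are classical, so this contradicts Gap-ETH. ∎
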